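\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\bk}{\boldsymbol{\kappa}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\bt}{\mathbf{t}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{State Amplification and Masking at All Noise Levels:\\
An Area Law for the Gaussian Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A transmitter knows a Gaussian state of variance $Q$ non-causally and adds a signal to it. The sum is observed in Gaussian noise by any number of receivers, some to be informed and some to be kept ignorant. This paper determines what the transmitter can achieve at all noise levels simultaneously. Let $N(t)$ be the entropy power of the output at noise variance $t$. It is shown that every concave function $N$ with $N(t)-t$ nonnegative and bounded can be produced, and that the least power which produces it is
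\[
Q+\sup_t\,\big(N(t)-t\big)-\sqrt{Q}\int_0^\infty\big(t^{-1/2}-N(t)^{-1/2}\big)\,dt .
\]
The characterization extends to the entropies of the output given any chain of messages and keys. The converse is a transport inequality, and a layered covering code meets it with equality for every $N$. Explicit regions follow for any number of receivers. These are the secret key and the secret message capacity regions of the dirty paper broadcast channel (with an external eavesdropper or with layered secrecy), the distortion region of the asymptotic Witsenhausen problem with several observers, and the amplification-leakage region of deterministic encoders with receivers and eavesdroppers in any order.
\end{abstract}

\section{Introduction}

\subsection{Problem Statement}

Koyluoglu, Soundararajan, and Vishwanath~\cite{KSV} asked how much a transmitter (Alice) can reveal about a channel state to one receiver (Bob) while hiding it from another (Eve). In their Gaussian model, Bob and Eve differ only in their noise variances. Their question thus concerns two points of one curve, the information delivered as a function of the noise variance. Here we ask which curves Alice can produce.

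The state $S^n$ has independent $\Nc(0,Q)$ components, where $Q>0$. Alice observes $S^n$ and chooses an input $X^n$ with a finite second moment. We call $T^n=X^n+S^n$ the \emph{controlled state}. A receiver with noise variance $t>0$ observes
\[
Y_t^n=X^n+S^n+\sqrt{t}\,G^n,
\]
where $G^n$ is standard Gaussian and independent of everything else.

Alice may also hold $L\ge 0$ \emph{labels} $V_1,\dots,V_L$ with finite alphabets, and we write $V_{[j]}=(V_1,\dots,V_j)$. For a fixed $\ell\in\{0,\dots,L\}$, the vector $V_{[\ell]}$ must be independent of $S^n$. These labels model messages. The other labels may depend on the state, and they model keys. A \emph{scheme} is any joint distribution of $(S^n,X^n,V_{[L]})$ with these properties. In particular, Alice may randomize.

The \emph{profiles} of a scheme are the entropy powers
\[
N_j^{(n)}(t)=\frac{1}{2\pi e}\exp\Big(\frac{2}{n}\,h(Y_t^n\,|\,V_{[j]})\Big),\qquad t>0,\quad j=0,\dots,L .
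\]
All logarithms are natural. The profiles determine what each receiver learns, since
\begin{equation}\label{eq:info}
\frac1n I(X^n,S^n;Y_t^n)=\frac12\log\frac{N_0^{(n)}(t)}{t},\qquad
\frac1n I(V_j;Y_t^n\,|\,V_{[j-1]})=\frac12\log\frac{N_{j-1}^{(n)}(t)}{N_j^{(n)}(t)} .
\end{equation}
If $X^n$ is a function of $S^n$, the first quantity equals $\frac1n I(S^n;Y_t^n)$, which is the amplification or leakage rate of~\cite{KSV}.

We say that $(N_0,\dots,N_L)$ is \emph{achievable with power $P$} if some sequence of schemes satisfies
\begin{equation}\label{eq:power}
\limsup_{n\to\infty}\frac1n\,\EE\|X^n\|^2\le P
\end{equation}
and $N_j^{(n)}(t)\to N_j(t)$ for all $j$ and all $t>0$. Our goal is to find all achievable tuples.

\subsection{Related works and applications}

Costa~\cite{Costa83} showed that a state known to the transmitter does not reduce the capacity of this channel. Several other problems on the same channel turn out to be questions about profiles.

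\subsubsection{Amplification and masking}
Conveying the state is studied in~\cite{Sutivong,Kim}, and hiding it in~\cite{MS}. The two goals are combined in~\cite{KSV}. For the degraded Gaussian channel with two receivers, that paper finds the largest difference between the two rates and certain corner points. It also determines the region within half a bit at low signal-to-noise ratio.

\subsubsection{Secret keys and secret messages}
Extracting a key from the channel state is a main motivation of~\cite{KSV}. With one legitimate receiver and one eavesdropper, achievable rates are given in~\cite{Mitrpant,ChenVinck} for messages and in~\cite{KDW} for keys. The corresponding capacities are determined within half a bit in~\cite{KDW,ElHalabi}. Without a state, the capacity regions for many receivers are known, both with an external eavesdropper~\cite{EU} and with layered secrecy~\cite{Zou}.

\subsubsection{Watermarking and control}
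If $S^n$ is a host signal, then $T^n$ is the marked signal. Trading the power of $X^n$ against the error in estimating $T^n$ is the vector version of Witsenhausen's problem. For one observer, its asymptotic cost is bounded within a constant factor in~\cite{GWS}, and a combination of linear and dirty paper coding is reported to be optimal in~\cite{CM}.

\subsubsection{Information curves and transport inequalities}
Profiles are concave, by Costa's entropy power inequality~\cite{Costa85}. The information curves of Gaussian superposition codes are known, see~\cite{BS}. The correlation of a random vector with a Gaussian vector is bounded in terms of a single entropy by Talagrand's inequality~\cite{Talagrand} and its refinements~\cite{BWO}. Recent works~\cite{Zadik,IMMSE} compare the largest such correlation with the area under the estimation or information curve, up to dimension-free factors. A capacity theorem requires the exact relation.

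We obtain this relation by integrating the dimensional evolution variational inequality for the heat flow~\cite{BGG,EKS}. That differential inequality is known, although we include a direct proof of the form we need. Our code combines the familiar ideas of successive refinement~\cite{EC} and soft covering~\cite{Wyner}. The contribution of this paper is to show that the two meet for every profile, and to derive the resulting regions.

\subsection{Summary of results and organization}

Let $\Fc$ be the set of concave functions $N$ on $(0,\infty)$ such that $N(t)-t$ is nonnegative and bounded. For $N\in\Fc$, define
\[
v(N)=\sup_{t>0}\big(N(t)-t\big),\qquad
A(N)=\frac12\int_0^\infty\Big(\frac1{\sqrt t}-\frac1{\sqrt{N(t)}}\Big)dt .
\]
The \emph{area} $A(N)$ increases with $N$ and lies in $[0,\sqrt{v(N)}]$.

\subsubsection{The area law}
The main result is Theorem~\ref{thm:main}. It states that $(N_0,\dots,N_L)$ is achievable with power $P$ if and only if each $N_j$ is in $\Fc$, each ratio $N_{j-1}/N_j$ is nonincreasing, and
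\[
Q+v(N_0)-2\sqrt Q\,A(N_\ell)\le P .
\]
The first two conditions also hold without a state. The whole effect of the state, over all noise levels and all labels, is therefore one inequality. The sufficiency part shows that no other inequality among these entropies exists in the limit of large $n$.

\subsubsection{Regions for finitely many receivers}
We derive the amplification-leakage region (Theorem~\ref{thm:am}), the distortion region (Theorem~\ref{thm:dist}), and four secrecy capacity regions (Theorem~\ref{thm:secrecy}). Each has finitely many parameters, and all use the same explicit power function~\eqref{eq:Pi}.

\subsubsection{Scope}
All converses allow randomized encoders, with one exception. When the rates are measured by $I(S^n;Y_t^n)$, as in~\cite{KSV}, we determine the region only for encoders that are functions of the state. Private randomization can enlarge that region, and the enlarged region is not determined here.

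Section~\ref{sec:inner} constructs the codes. Section~\ref{sec:outer} proves the matching outer bound. Section~\ref{sec:regions} evaluates the result for finitely many receivers, and Section~\ref{sec:conclusion} concludes. Three lemmas are proved in the appendices.

\section{Achievable Regions}
\label{sec:inner}

We first describe a profile by a monotone function. We then give a code for the case where this function is a staircase, and pass to general profiles by approximation.

\subsection{Residual variance and staircases}

For $N\in\Fc$ with right derivative $N'$, define the \emph{residual variance}
\[
k(t)=\frac{N(t)}{N'(t)}-t .
\]
For the codes below, $k(t)$ is the power of the layers that a receiver with noise variance $t$ cannot decode.

A \emph{staircase} $(\bk,\btau)$ consists of levels $\kappa_0\ge\dots\ge\kappa_m\ge0$ and finite thresholds $\tau_1\ge\dots\ge\tau_m>0$. Put
\[
\rho_i(t)=\frac12\log\frac{\kappa_{i-1}+t}{\kappa_i+t},\qquad
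s_0=1,\qquad s_j=\exp\Big(-2\sum_{i\le j}\rho_i(\tau_i)\Big).
\]
Each $\rho_i$ is nonincreasing in $t$. If exactly $j$ thresholds exceed $t$, we set
\[
k_{\bk,\btau}(t)=\kappa_j,\qquad N_{\bk,\btau}(t)=\frac{\kappa_j+t}{s_j}.
\]
Finally, define
\begin{equation}\label{eq:Pi}
\Pi(\bk,\btau)=\sum_{i=1}^m\Big(\sqrt{\kappa_{i-1}-\kappa_i}-\sqrt{Q(s_{i-1}-s_i)}\Big)^2+\Big(\sqrt{\kappa_m}-\sqrt{Qs_m}\Big)^2 .
\end{equation}

\begin{lemma}\label{lem:profile}
a) For $N\in\Fc$, the function $k$ is right-continuous and nondecreasing, $0\le k\le v(N)$, and
\begin{equation}\label{eq:rep}
\log\frac{N(t)}{t}=\int_t^\infty\Big(\frac1u-\frac1{k(u)+u}\Big)du .
\end{equation}
If $\tilde N\in\Fc$ has residual variance $\tilde k$, then $\tilde N/N$ is nonincreasing if and only if $k\le\tilde k$. In that case $N\le\tilde N$.

b) $N_{\bk,\btau}$ is in $\Fc$, its residual variance is $k_{\bk,\btau}$, and $v(N_{\bk,\btau})=\kappa_0$. Moreover,
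\begin{equation}\label{eq:PiA}
\Pi(\bk,\btau)=Q+\kappa_0-2\sqrt Q\,A(N_{\bk,\btau}).
\end{equation}
\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{app:profile}.
\end{IEEEproof}

We will also use the following continuity property. If functions in $\Fc$ with $v\le C$ converge pointwise, then their areas converge, because the integrands are dominated by $t^{-1/2}-(t+C)^{-1/2}$.

\subsection{Layered covering of the state}

The next lemma gives the information curve of a random superposition code. It is used twice, once for the channel outputs and once for the covering of the state.

\begin{lemma}\label{lem:code}
Let $(\bk,\btau)$ be a staircase with $\kappa_m=0$, and let $\frac1n\log M_i\to\rho_i(\tau_i)$. Let the codebook $\Cc$ consist of independent standard Gaussian vectors $U_i^n(w)$, for $1\le i\le m$ and $1\le w\le M_i$. Let $W=(W_1,\dots,W_m)$ be uniform and independent of $\Cc$. Fix $t>0$, and let $nI_n(\Cc)$ be the mutual information, for the given codebook, between $W$ and
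\[
\sum_{i=1}^m\sqrt{\kappa_{i-1}-\kappa_i}\;U_i^n(W_i)+\sqrt t\,G^n .
\]
Then $I_n(\Cc)\to\frac12\log\big(N_{\bk,\btau}(t)/t\big)$ in $L^1$.
\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{app:code}.
\end{IEEEproof}

\begin{proposition}\label{prop:layers}
Let $(\bk,\btau^{(j)})$, $j=0,\dots,L$, be staircases with common levels, with $\kappa_m=0$, and with $\btau^{(0)}\le\dots\le\btau^{(L)}$ componentwise. Then the profiles $N_j=N_{\bk,\btau^{(j)}}$ are achievable with power $\Pi(\bk,\btau^{(\ell)})$.

In the scheme, the labels are independent uniform bit strings, and they are parts of layer indices $W_1,\dots,W_m$. The input and all labels are functions of $(S^n,V_{[\ell]})$. A receiver with $t<\tau_i^{(0)}$ recovers $W_1,\dots,W_i$ with vanishing error probability.
\end{proposition}

\begin{IEEEproof}
\textit{Codebook generation:} Put $r_i^{(j)}=\rho_i(\tau_i^{(j)})$ and $r_i^{(L+1)}=0$. These rates are nonincreasing in $j$. The index of layer $i$ is $W_i=(W_{i,1},\dots,W_{i,L+1})$, where $W_{i,j}$ consists of $\lfloor n(r_i^{(j-1)}-r_i^{(j)})/\log2\rfloor$ bits. The labels are $V_j=(W_{1,j},\dots,W_{m,j})$. Draw a standard Gaussian vector $U_i^n(w_i)$ independently for every $i$ and $w_i$, and put
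\[
T^n(w)=\sum_{i=1}^m\sqrt{\kappa_{i-1}-\kappa_i}\;U_i^n(w_i).
\]
A layer of zero power has only one index. Hence the points $T^n(w)$ are distinct almost surely.

\textit{Encoding:} The vector $V_{[\ell]}$ is uniform and independent of $S^n$. For each of its values $y$, let $\mu_y$ be the uniform distribution on the points $T^n(w)$ whose first $\ell$ labels equal $y$. By Brenier's theorem~\cite[Th.~2.12]{Villani}, there is a map $\phi_y$ that sends the law of $S^n$ to $\mu_y$ and minimizes the mean squared distance over all couplings of these two laws. Alice sends
\[
X^n=\phi_{V_{[\ell]}}(S^n)-S^n .
\]
The controlled state is then a codeword $T^n(W)$, and its index gives the remaining labels. For almost every codebook, $W$ is exactly uniform.

\textit{Information analysis:} Given any value of $V_{[j]}$, the remaining codebook is a random superposition code whose rates tend to $r_i^{(j)}$. Its distribution does not depend on that value. By Lemma~\ref{lem:code}, $\log N_j^{(n)}(t)\to\log N_j(t)$ in $L^1$ over the codebook, for each $j$ and $t$.

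\textit{Decoding:} Let $t<\tau_i^{(0)}$. The receiver decodes layers $1,\dots,i$ in turn. Averaged over the codebook, the layers after layer $l$ act as independent Gaussian noise of variance $\kappa_l$. Layer $l$ thus sees a Gaussian channel of capacity $\rho_l(t)$. For $l\le i$, this exceeds $r_l^{(0)}$ unless the layer has only one index. So the average error probability vanishes.

\textit{Power analysis:} Let $s_0,\dots,s_m$ be the numbers attached to $(\bk,\btau^{(\ell)})$. With an independent standard Gaussian $\tilde G^n$, define
\[
\tilde S^n=\sum_{i=1}^m\sqrt{s_{i-1}-s_i}\;U_i^n(W_i)+\sqrt{s_m}\,\tilde G^n .
\]
Averaged over the codebook,
\[
\EE\|\tilde S^n\|^2=n,\qquad \EE\big\|T^n(W)-\sqrt Q\,\tilde S^n\big\|^2=n\,\Pi(\bk,\btau^{(\ell)}).
\]
Consider the staircase with levels $s_i-s_m$ and with all thresholds equal to $s_m$. Its rates are $\frac12\log(s_{i-1}/s_i)=r_i^{(\ell)}$, and its profile equals $1$ at $t=s_m$. Lemma~\ref{lem:code}, applied to this staircase, gives
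\[
h(\tilde S^n\,|\,V_{[\ell]},\Cc)=\frac n2\log 2\pi e+o(n).
\]
Let $D$ be the relative entropy of the law of $\tilde S^n$ given $(V_{[\ell]},\Cc)$ with respect to the standard Gaussian law. The entropy and the second moment just computed show that $\EE D=o(n)$.

Talagrand's inequality~\cite{Talagrand} states that a law with relative entropy $D$ is within quadratic Wasserstein distance $\sqrt{2D}$ of the standard Gaussian law. The optimality of $\phi_y$, the triangle inequality, and Minkowski's inequality now give
\[
\big(\EE\|X^n\|^2\big)^{1/2}\le\big(n\,\Pi(\bk,\btau^{(\ell)})\big)^{1/2}+\big(2Q\,\EE D\big)^{1/2}.
\]

\textit{Choice of a codebook:} Fix $\epsilon>0$ and finitely many rational values of $t$. With probability $1-o(1)$, the codebook meets the profile and decoding requirements at these values within $\epsilon$. Conditioned on this event, the mean power is still at most $\Pi(\bk,\btau^{(\ell)})+o(1)$. Hence one codebook meets all the requirements. A diagonal argument covers all rational $t$. Monotonicity in $t$ and the continuity of $N_j$ cover the other values.
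\end{IEEEproof}

\subsection{General profiles}

\begin{theorem}\label{thm:inner}
Let $N_0,\dots,N_L\in\Fc$, and let each ratio $N_{j-1}/N_j$ be nonincreasing. Then $(N_0,\dots,N_L)$ is achievable with power $Q+v(N_0)-2\sqrt Q\,A(N_\ell)$. The input and the labels can be taken to be functions of $(S^n,V_{[\ell]})$.
\end{theorem}

\begin{IEEEproof}
Write $v=v(N_0)$. By Lemma~\ref{lem:profile}, the residual variances satisfy $v\ge k_0\ge\dots\ge k_L\ge0$. For an integer $m$, let $\kappa_i=v(1-i/m)$. Let $\tau_i^{(j)}$ be the number
\[
\inf\{t>0:\ k_j(t)>\kappa_i\}
\]
clipped to the interval $[1/m,m]$, where $\inf\emptyset=\infty$. These thresholds are nonincreasing in $i$ and nondecreasing in $j$, so Proposition~\ref{prop:layers} applies.

For $1/m<t<m$, we have $k_j(t)\le k_{\bk,\btau^{(j)}}(t)\le k_j(t)+v/m$. By~\eqref{eq:rep} and dominated convergence, $N_{\bk,\btau^{(j)}}\to N_j$ pointwise as $m\to\infty$. By~\eqref{eq:PiA} and the continuity of the area, $\Pi(\bk,\btau^{(\ell)})\to Q+v-2\sqrt Q\,A(N_\ell)$. Letting $m$ grow slowly with $n$ completes the proof.
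\end{IEEEproof}

\section{Outer Bounds}
\label{sec:outer}

If the power is small, the controlled state must be strongly correlated with the state. We show that this correlation is limited by the area of the profile.

\subsection{The area inequality}

\begin{theorem}\label{thm:area}
Let $S\sim\Nc(0,QI_n)$ and $T\in\RR^n$ have any joint distribution with $\EE\|T\|^2<\infty$. Let $N(t)$ be the entropy power of $Y_t=T+\sqrt t\,G$. Then
\begin{equation}\label{eq:area}
\frac1n\,\EE\langle S,T\rangle\;\le\;\sqrt Q\,A(N)\;=\;\sqrt Q\int_0^\infty\Big(1-e^{-\frac1nI(T;\,T+\sigma G)}\Big)d\sigma .
\end{equation}
\end{theorem}

Replacing $1-e^{-x}$ by $x$ gives a dimension-free bound of the kind studied in~\cite{Zadik,IMMSE}. The nonlinear form~\eqref{eq:area} is the one that our codes attain.

We use the theorems of Brenier and McCann in the following form~\cite[Ths.~2.12 and 4.8]{Villani}. Let $Y$ and $Z$ have positive densities $p$ and $q$ on $\RR^n$ and finite second moments. Then there is a convex function $\varphi:\RR^n\to\RR$ such that $\nabla\varphi(Y)$ has the law of $Z$, and this coupling maximizes $\EE\langle Y,Z\rangle$. Moreover,
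\begin{equation}\label{eq:MA}
p(y)=q(\nabla\varphi(y))\det\nabla^2\varphi(y)\quad\text{for almost every }y .
\end{equation}
Here $\nabla^2\varphi$ is the Hessian in the sense of Alexandrov. We write $\Delta\varphi$ for its trace.

\begin{lemma}\label{lem:heat}
Let $0<a<b$, and let $\varphi:\RR^n\to\RR$ be convex with $\EE|\varphi(Y_b)|<\infty$. Then $\varphi(Y_a)$ is integrable, and
\[
\EE\varphi(Y_b)-\EE\varphi(Y_a)\ge\frac12\int_a^b\EE\,\Delta\varphi(Y_u)\,du .
\]
\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{app:heat}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:area}]
Let $c(t)$ be the maximum of $\frac1n\EE\langle Y_t,Z\rangle$ over all couplings of $Y_t$ with a standard Gaussian vector $Z$. Let $p_t$ be the density of $Y_t$. We bound the growth of $c$ from below.

Fix $0<a<b$. Let $Z=\nabla\varphi(Y_b)$ be the optimal coupling for $Y_b$, and let $\varphi^*$ be the convex conjugate of $\varphi$. Then $\varphi(Y_b)+\varphi^*(Z)=\langle Y_b,Z\rangle$. Both terms on the left have affine lower bounds, so both are integrable. Since $\langle y,z\rangle\le\varphi(y)+\varphi^*(z)$ for all $y$ and $z$, we have $nc(a)\le\EE\varphi(Y_a)+\EE\varphi^*(Z)$. With Lemma~\ref{lem:heat}, this gives
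\begin{equation}\label{eq:step}
n\big(c(b)-c(a)\big)\ge\EE\varphi(Y_b)-\EE\varphi(Y_a)\ge\frac12\int_a^b\EE\,\Delta\varphi(Y_u)\,du .
\end{equation}
Taking logarithms and expectations in~\eqref{eq:MA}, we get
\[
\EE\log\det\nabla^2\varphi(Y_b)=h(Z)-h(Y_b)=-\frac n2\log N(b).
\]
For $a\le u\le b$, it follows that
\begin{align*}
\frac1n\,\EE\,\Delta\varphi(Y_u)
&\stackrel{(a)}{\ge}\EE\Big[\big(\det\nabla^2\varphi(Y_b)\big)^{1/n}\,\frac{p_u(Y_b)}{p_b(Y_b)}\Big]\\
&\stackrel{(b)}{\ge}N(b)^{-1/2}\,e^{-D(p_b\|p_u)}\\
&\stackrel{(c)}{\ge}N(b)^{-1/2}\,e^{-n(b-a)/(2a)},
\end{align*}
where (a) uses the arithmetic-geometric mean inequality and a change of measure, (b) is Jensen's inequality, and (c) follows from the data processing bound
\[
D(p_b\|p_u)\le D\big(\Nc(0,bI_n)\,\|\,\Nc(0,uI_n)\big)\le\frac n2\Big(\frac bu-1\Big).
\]
Substituting into~\eqref{eq:step} yields
\[
c(b)-c(a)\ge\frac{b-a}{2\sqrt{N(b)}}\;e^{-n(b-a)/(2a)} .
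\]
Apply this to each interval of a partition of $[a,b]$, and let the mesh tend to zero with $n$ fixed. Since $N$ is continuous,
\[
c(b)-c(a)\ge\frac12\int_a^b\frac{dt}{\sqrt{N(t)}} .
\]

The pair $(Y_a,S/\sqrt Q)$ is one admissible coupling, so $\sqrt Q\,c(a)\ge\frac1n\EE\langle S,T\rangle$. With $P_T=\frac1n\EE\|T\|^2$, the Cauchy--Schwarz inequality gives $c(b)\le\sqrt{P_T+b}$. Therefore
\[
\frac{\EE\langle S,T\rangle}{n\sqrt Q}\le\sqrt{P_T+b}-\sqrt b+\sqrt a+\frac12\int_a^b\Big(\frac1{\sqrt t}-\frac1{\sqrt{N(t)}}\Big)dt .
\]
Letting $a\to0$ and $b\to\infty$ proves the inequality. The second form in~\eqref{eq:area} follows from the substitution $t=\sigma^2$.
\end{IEEEproof}

\subsection{Characterization of the achievable profiles}

\begin{theorem}[Area law]\label{thm:main}
A tuple $(N_0,\dots,N_L)$ is achievable with power $P$ if and only if
\begin{enumerate}
\item[i)] $N_j\in\Fc$ for $j=0,\dots,L$;
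\item[ii)] $N_{j-1}/N_j$ is nonincreasing for $j=1,\dots,L$;
\item[iii)] $Q+v(N_0)-2\sqrt Q\,A(N_\ell)\le P$.
\end{enumerate}
Moreover, the profiles of every scheme satisfy these conditions at each blocklength, with $P=\frac1n\EE\|X^n\|^2$.
\end{theorem}

\begin{IEEEproof}
Sufficiency is Theorem~\ref{thm:inner}. For necessity, first fix a scheme, and let $P_T=\frac1n\EE\|T^n\|^2$.

i) Costa's theorem~\cite{Costa85} states that the entropy power of $T+\sqrt t\,G$ is concave in $t>0$ for every $T$ with a finite second moment. We apply it given each value of $V_{[j]}$. The function $N_j^{(n)}$ is a weighted geometric mean of the resulting positive concave functions, so it is concave. Also $t\le N_j^{(n)}(t)\le t+P_T$, because the Gaussian law maximizes entropy.

ii) By data processing, the second mutual information in~\eqref{eq:info} is nonincreasing in $t$.

iii) Given any value of $V_{[\ell]}$, the state is still $\Nc(0,QI_n)$, so Theorem~\ref{thm:area} applies. Now average over $V_{[\ell]}$. The arithmetic mean of the conditional values of $N(t)^{-1/2}$ is at least their geometric mean. Hence $\frac1n\EE\langle S^n,T^n\rangle\le\sqrt Q\,A(N_\ell^{(n)})$, and
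\[
\frac1n\EE\|X^n\|^2=Q+P_T-\frac2n\EE\langle S^n,T^n\rangle\ge Q+v(N_0^{(n)})-2\sqrt Q\,A(N_\ell^{(n)}).
\]

Along a sequence satisfying~\eqref{eq:power}, $P_T$ is bounded. So i) and ii) pass to the limit, and the areas converge. Also $\liminf_n v(N_0^{(n)})\ge N_0(t)-t$ for every $t$. This gives iii).
\end{IEEEproof}

\textit{Examples} (with $L=0$):
\begin{itemize}
\item For $N(t)=t+v$, the least power is $(\sqrt Q-\sqrt v)^2$. Scaling the state attains it.
\item For $N(t)=\min\{t+v,\ e^{2R}t\}$, the least power is $Q+v-2\sqrt{Qv(1-e^{-2R})}$. Its minimum over $v$ is the Gaussian distortion-rate function $Qe^{-2R}$.
\end{itemize}

\section{Regions for Finitely Many Receivers}
\label{sec:regions}

In this section, receiver $j$ has noise variance $t_j$, where $t_1>\dots>t_K>0$. We write $\bt=(t_1,\dots,t_K)$, and the power constraint is~\eqref{eq:power}. Under this constraint, the profiles are concave and locally uniformly bounded. Every sequence of schemes therefore has a subsequence whose profiles converge, and the limit satisfies i)--iii) of Theorem~\ref{thm:main}.

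\subsection{Amplification and leakage rates}

Declare each receiver to be a Bob or an Eve, in any pattern. A tuple $(R_1,\dots,R_K)$ is achievable if, along some sequence of schemes, $\frac1nI(X^n,S^n;Y_{t_j}^n)$ is at least $R_j-o(1)$ for each Bob and at most $R_j+o(1)$ for each Eve.

\begin{theorem}\label{thm:am}
A tuple is achievable if and only if there is a staircase with $m=K$,
\[
\tau_1\ge t_1\ge\tau_2\ge t_2\ge\dots\ge\tau_K\ge t_K,\qquad \Pi(\bk,\btau)\le P,
\]
such that the numbers
\[
I_j=\sum_{i\le j}\rho_i(\tau_i)+\frac12\log\Big(1+\frac{\kappa_j}{t_j}\Big)
\]
satisfy $R_j\le I_j$ for each Bob and $R_j\ge I_j$ for each Eve. The same region is obtained for the rates $\frac1nI(S^n;Y_{t_j}^n)$ when the encoder is a function of $S^n$.
\end{theorem}

\begin{IEEEproof}
We have $I_j=\frac12\log\big(N_{\bk,\btau}(t_j)/t_j\big)$. Theorem~\ref{thm:inner} with $L=0$ attains these rates with a deterministic encoder, for which the two measures of information agree.

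For the converse, let $N$ be a limit profile with residual variance $k$. Put $\kappa_0=v(N)$ and $\kappa_j=k(t_j)$. Consider the lines
\[
\lambda_0(t)=t+\kappa_0,\qquad \lambda_j(t)=N'(t_j)\,(t+\kappa_j),\quad 1\le j\le K .
\]
All of them lie above $N$, and $\lambda_j$ touches $N$ at $t_j$. For $j\ge2$, the lines $\lambda_{j-1}$ and $\lambda_j$ therefore meet at some $\tau_j\in[t_j,t_{j-1}]$. The line $\lambda_1$ either has slope greater than one or equals $\lambda_0$. So these two lines meet at some $\tau_1\ge t_1$.

The meeting conditions give $s_j=1/N'(t_j)$ by induction. Thus $N_{\bk,\btau}$ consists of pieces of these lines. It is at least $N$ everywhere and equals $N$ at each $t_j$. By~\eqref{eq:PiA} and Theorem~\ref{thm:main}, $\Pi(\bk,\btau)\le P$.
\end{IEEEproof}

The restriction to deterministic encoders in the last statement cannot be dropped. For such encoders, zero leakage at one noise level forces $N(t)=t$ for all $t$, by concavity. In contrast, suppose that $P>Q$ and that Bob is stronger than Eve. A randomized encoder can then cancel the state and describe it to Bob with a wiretap code.

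\subsection{Estimation of the controlled state}

A tuple $(D_1,\dots,D_K)$ is achievable if, along some sequence of schemes,
\[
\limsup_{n\to\infty}\frac1n\,\EE\big\|T^n-\EE[T^n\,|\,Y_{t_j}^n]\big\|^2\le D_j,\qquad j=1,\dots,K .
\]
This is the asymptotic Witsenhausen problem with $K$ observers.

\begin{theorem}\label{thm:dist}
$(D_1,\dots,D_K)$ is achievable if and only if there are levels $\kappa_0\ge\dots\ge\kappa_K\ge0$ such that
\[
\Pi(\bk,\bt)\le P,\qquad D_j\ge\frac{\kappa_jt_j}{\kappa_j+t_j},\quad j=1,\dots,K .
\]
\end{theorem}

\begin{IEEEproof}
Let $k$ be the residual variance of the profile $N_0^{(n)}$ of a scheme. By the I-MMSE relation~\cite{GSV}, the normalized estimation error at noise variance $t$ is
\[
t-t^2\,\frac{d}{dt}\log N_0^{(n)}(t)=\frac{k(t)\,t}{k(t)+t}.
\]
Put $\kappa_0=v(N_0^{(n)})$ and $\kappa_j=k(t_j)$. Since $k$ is nondecreasing, $k\le k_{\bk,\bt}$. Lemma~\ref{lem:profile} and Theorem~\ref{thm:main} then give $\Pi(\bk,\bt)\le\frac1n\EE\|X^n\|^2$. The converse follows by taking a subsequence along which $\bk$ converges.

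For achievability, apply Theorem~\ref{thm:inner} to the staircase with thresholds $t_j+\epsilon$. For small $\epsilon>0$, its profile is differentiable at $t_j$, with residual variance $\kappa_j$. When concave functions converge pointwise, their derivatives converge wherever the limit is differentiable. Hence the errors converge to $\kappa_jt_j/(\kappa_j+t_j)$. Finally, let $\epsilon\to0$ slowly, using the continuity of $\Pi$.
\end{IEEEproof}

\textit{Example:} Let $(t_1,t_2)=(3,1)$ and $(D_1,D_2)=(3/4,0)$. Then $\kappa_2=0$, and the best choice of $\kappa_1$ is $\min\{1,\kappa_0\}$. Let $Q\to\infty$. Bounded power forces $\kappa_0/Q\to1$, so $Qs_1\to4$ and $Qs_2\to2$. The first term of~\eqref{eq:Pi} vanishes at $\kappa_0=Q-3$. The least power therefore tends to $5-2\sqrt2\approx2.17$. In the same limit, each observer alone requires power $1$, and one layer decoded by both requires power $3$. Thus the answer for two observers does not follow from the answers for one.

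\subsection{Secret keys and secret messages}

Add a receiver $0$ with noise variance $t_0>t_1$, and let $L=K$. We require that $V_j$ have an alphabet of size $e^{nR_j+o(n)}$, that $H(V_{[K]})=n\sum_jR_j+o(n)$, and that receiver $j$ recover $V_j$ with vanishing error probability. For \emph{messages}, $V_{[K]}$ is uniform and independent of the state ($\ell=K$). For \emph{keys}, the labels may depend on the state ($\ell=0$). There is no public discussion. We consider two secrecy requirements.
\begin{itemize}
\item \emph{External secrecy:} $I(V_{[K]};Y_{t_0}^n)=o(n)$.
\item \emph{Layered secrecy:} $I(V_j,\dots,V_K;Y_{t_{j-1}}^n\,|\,V_{[j-1]})=o(n)$ for $j=1,\dots,K$.
\end{itemize}
For a staircase with $m=K$ and $\tau_j\ge t_j$, define
\[
\delta_j=\rho_j(t_j)-\rho_j(\tau_j)
=\frac12\log\frac{(\kappa_{j-1}+t_j)(\kappa_j+\tau_j)}{(\kappa_j+t_j)(\kappa_{j-1}+\tau_j)} .
\]

\begin{theorem}\label{thm:secrecy}
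A nonnegative tuple $(R_1,\dots,R_K)$ is achievable if and only if some staircase with $m=K$ satisfies, for all $j$,
\begin{align*}
&t_j\le\tau_j\le t_0, && R_1+\dots+R_j\le\delta_1+\dots+\delta_j &&\text{(external secrecy)},\\
&t_j\le\tau_j\le t_{j-1}, && R_j\le\delta_j &&\text{(layered secrecy)},
\end{align*}
together with the power condition
\[
\Pi(\bk,\btau)\le P\quad\text{for messages},\qquad\qquad \Pi(\bk,\bt)\le P\quad\text{for keys}.
\]
\end{theorem}

The two power conditions have a simple meaning. With messages, only the part of each index that is not a message can be used to cover the state. With keys, the whole index can be used.

\begin{IEEEproof}
\textit{Achievability:} Let $0<\epsilon<t_K$ and $\tau_j'=\min\{\tau_j,\,t_j+\epsilon\}$. Apply Proposition~\ref{prop:layers} with levels $(\kappa_0,\dots,\kappa_K,0)$ and thresholds
\[
\btau^{(j)}=(\tau_1,\dots,\tau_j,\tau'_{j+1},\dots,\tau_K',\epsilon).
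\]
Denote the resulting labels by $V_j'$. The label $V_j'$ is a part of $W_j$, and its rate tends to $\rho_j(\tau_j')-\rho_j(\tau_j)$. It is empty if $\tau_j=t_j$. Otherwise $t_j<\tau_j'$, so receivers $j,\dots,K$ recover it. The profiles $N_{j-1}$ and $N_K$ agree for $t\ge\tau_j$. By~\eqref{eq:info},
\[
I(V_j',\dots,V_K';Y_t^n\,|\,V'_{[j-1]})=o(n)\qquad\text{for }t\ge\tau_j .
\]
As $\epsilon\to0$, the rates tend to $\delta_j$. The power tends to $\Pi(\bk,\btau)$ if $\ell=K$, and to $\Pi(\bk,\bt)$ if $\ell=0$. We let $\epsilon\to0$ slowly with $n$.

For layered secrecy, let $V_j$ be a substring of $V_j'$ of rate $R_j$. Since the bits are independent, discarding the others preserves secrecy. For external secrecy, concatenate $V_1',\dots,V_K'$ and cut consecutive pieces of rates $R_1,\dots,R_K$. The cumulative inequalities allow the $j$th piece to lie within $V_{[j]}'$, which receiver $j$ recovers.

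\textit{Converse:} Let $N_0,\dots,N_K$ be limit profiles, with residual variances $k_0\ge\dots\ge k_K$. By Fano's inequality and~\eqref{eq:info},
\[
N_{j-1}/N_j=e^{2R_j}\quad\text{on }(0,t_j].
\]
Under either secrecy requirement, all the profiles agree on $[t_0,\infty)$. Hence $k_0=k_j$ on $(0,t_j)$, and~\eqref{eq:rep} gives
\begin{equation}\label{eq:cum}
2(R_1+\dots+R_j)=\int_{t_j}^{t_0}\Big(\frac1{k_j(t)+t}-\frac1{k_0(t)+t}\Big)dt .
\end{equation}

a) \emph{Levels.} Put $\kappa_0=v(N_0)$ and $\kappa_j=k_j(t_j)$. These levels are nonincreasing. For $t<t_j$, we have $k_0(t)=k_j(t)\le\kappa_j$. Thus
\begin{equation}\label{eq:k0}
k_K\le k_0\le k_{\bk,\bt}.
\end{equation}
In particular $N_0\le N_{\bk,\bt}$. For keys, Theorem~\ref{thm:main} gives $\Pi(\bk,\bt)\le P$.

b) \emph{Thresholds.} Put $\theta_0=t_0$ and
\[
\theta_j=\min\big\{t_0,\ \inf\{t\ge t_j:\ k_K(t)\ge\kappa_j\}\big\}.
\]
Then $t_j\le\theta_j\le\theta_{j-1}$, and $\kappa_j\le k_K\le\kappa_{j-1}$ on $(\theta_j,\theta_{j-1})$. By the intermediate value theorem, there are $\tau_j\in[\theta_j,\theta_{j-1}]$ such that
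\begin{equation}\label{eq:match}
\int_{\theta_j}^{\theta_{j-1}}\Big(\frac1{k_{\bk,\btau}(t)+t}-\frac1{k_K(t)+t}\Big)dt=0,\qquad j=1,\dots,K .
\end{equation}
On each of these intervals, the integrand is first nonnegative and then nonpositive. Outside $[\theta_K,t_0]$ it is nonpositive. Its integral over $(t,\infty)$ is therefore nonpositive for every $t$. By~\eqref{eq:rep}, $N_K\le N_{\bk,\btau}$. For messages, Theorem~\ref{thm:main} gives $\Pi(\bk,\btau)\le P$.

c) \emph{Rates under external secrecy.} In~\eqref{eq:cum}, use $k_j\ge\kappa_j$ on $(t_j,\theta_j)$ and $k_j\ge k_K$ on $(\theta_j,t_0)$. Then apply~\eqref{eq:match} and~\eqref{eq:k0}. This gives
\begin{align*}
2(R_1+\dots+R_j)
&\le\int_{t_j}^{t_0}\Big(\frac1{\max\{k_{\bk,\btau}(t),\kappa_j\}+t}-\frac1{k_{\bk,\bt}(t)+t}\Big)dt\\
&=\sum_{i\le j}\int_{t_i}^{\tau_i}\Big(\frac1{\kappa_i+t}-\frac1{\kappa_{i-1}+t}\Big)dt
=2(\delta_1+\dots+\delta_j).
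\end{align*}

d) \emph{Rates under layered secrecy.} Here $N_j=N_K$ on $[t_j,\infty)$ for every $j$. So $k_K(t_j)=\kappa_j$ for $j\ge1$. This gives $\theta_j=t_j$ and $\tau_j\le t_{j-1}$. Since $N_{j-1}(t_{j-1})=N_j(t_{j-1})$,
\[
2R_j=\int_{t_j}^{t_{j-1}}\Big(\frac1{k_j(t)+t}-\frac1{k_{j-1}(t)+t}\Big)dt
\le\int_{t_j}^{t_{j-1}}\Big(\frac1{k_K(t)+t}-\frac1{\kappa_{j-1}+t}\Big)dt=2\delta_j ,
\]
where the last equality is~\eqref{eq:match}.
\end{IEEEproof}

\section{Conclusion}
\label{sec:conclusion}

We determined all the entropy profiles that a transmitter can produce by acting on a known Gaussian state. Concavity, data processing, and one area inequality form a complete list of constraints, and a layered covering code attains every tuple of profiles that they allow. Problems of amplification, masking, estimation, and secrecy with many receivers then reduce to comparisons of monotone functions.

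Two questions remain. The first is the region of the rates $\frac1nI(S^n;Y_t^n)$ under private randomization, with receivers and eavesdroppers in any order. This requires the profile conditioned on the state itself, which Alice cannot design as freely as a label. The second is the case where the receivers see the input and the state with different relative gains. Their outputs then no longer lie on one heat flow.

\appendices

\section{Proof of Lemma~\ref{lem:profile}}
\label{app:profile}

a) The function $N(t)-t$ is concave and nonnegative on $(0,\infty)$, so it is nondecreasing. Thus $N'\ge1$, and $k(t)\le N(t)-t\le v(N)$. Concavity and positivity give $N(t)\ge tN'(t)$, so $k\ge0$. The function $k$ is right-continuous because $N'$ is.

For $u>t$, concavity gives $N(u)\ge N(t)+(u-t)N'(u)$ and $N'(u)\le N'(t)$. Hence
\[
\frac{N(u)}{N'(u)}\ge\frac{N(t)}{N'(t)}+u-t ,
\]
that is, $k(u)\ge k(t)$. Equation~\eqref{eq:rep} follows from $(\log N)'=1/(k+t)$ and from $N(t)/t\to1$ as $t\to\infty$. Finally, the right derivative of $\log(\tilde N/N)$ is $1/(\tilde k+t)-1/(k+t)$. Together with~\eqref{eq:rep}, this proves the last two claims.

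b) By the definition of $s_i$,
\[
\nu_i:=\frac{\kappa_{i-1}+\tau_i}{s_{i-1}}=\frac{\kappa_i+\tau_i}{s_i}.
\]
So $N_{\bk,\btau}$ is continuous and piecewise linear. Its slope does not increase with $t$. It is at least $t$, and it equals $t+\kappa_0$ for $t\ge\tau_1$. This shows that it lies in $\Fc$ with $v=\kappa_0$. Its residual variance is read off from each linear piece.

Integrating piece by piece, we get
\[
A(N_{\bk,\btau})=\sum_{i=1}^m\Big(\sqrt{s_{i-1}(\kappa_{i-1}+\tau_i)}-\sqrt{s_i(\kappa_i+\tau_i)}\Big)+\sqrt{s_m\kappa_m}.
\]
The $i$th term of the sum is $\sqrt{\nu_i}\,(s_{i-1}-s_i)$. Since $\kappa_{i-1}-\kappa_i=\nu_i(s_{i-1}-s_i)$, this term equals $\sqrt{(\kappa_{i-1}-\kappa_i)(s_{i-1}-s_i)}$. Expanding the squares in~\eqref{eq:Pi} now gives~\eqref{eq:PiA}.

\section{Proof of Lemma~\ref{lem:code}}
\label{app:code}

Put $a_i=\kappa_{i-1}-\kappa_i$. For $B\subseteq\{1,\dots,m\}$, let
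\[
a(B)=\sum_{i\in B}a_i,\qquad T_B=\sum_{i\in B}\sqrt{a_i}\,U_i^n(W_i),\qquad
F(B)=\sum_{i\in B}\rho_i(\tau_i)+\frac12\log\Big(1+\frac{a(B^c)}t\Big).
\]
Let $Y$ be the output, and let $F^*=\min_BF(B)$.

\textit{Value of the minimum:} Since $\sum_{l>i}a_l=\kappa_i$,
\[
\frac12\log\Big(1+\frac{a(B^c)}t\Big)=\sum_{i\in B^c}\frac12\log\Big(1+\frac{a_i}{t+\sum_{l\in B^c,\,l>i}a_l}\Big)\ge\sum_{i\in B^c}\rho_i(t).
\]
Thus $F(B)\ge\sum_i\min\{\rho_i(\tau_i),\rho_i(t)\}$. Equality holds for $B=\{i:\tau_i>t\}$. This choice gives $F^*=\frac12\log\big(N_{\bk,\btau}(t)/t\big)$.

\textit{Upper bound:} For a fixed codebook, $I(W;Y)\le H(W_B)+I(W_{B^c};Y\,|\,W_B)$. Therefore
\[
I_n(\Cc)\le\frac1n\sum_{i\in B}\log M_i+\frac12\log\Big(1+\frac{\EE\big[\|T_{B^c}\|^2\,\big|\,\Cc\big]}{nt}\Big).
\]
The right side tends to $F(B)$ in $L^1$, because $\|T_{B^c}\|^2/n\to a(B^c)$ in $L^1$. Hence $\EE\,(I_n(\Cc)-F^*)^+\to0$.

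\textit{Lower bound:} Let $\gamma_u$ be the density of $\Nc(0,uI_n)$, and let $T(w)$ be the codeword with index $w$. Then
\[
n\,\EE I_n(\Cc)=-\EE\log\frac{\big(\prod_iM_i\big)^{-1}\sum_w\gamma_t(Y-T(w))}{\gamma_t(\sqrt t\,G^n)} .
\]
Condition on $W$, on the vectors $U_i^n(W_i)$, and on $G^n$. Suppose that $w$ agrees with $W$ exactly on the layers in $B$. Then the conditional mean of $\gamma_t(Y-T(w))$ is $\gamma_{t+a(B^c)}(Y-T_B)$. Such indices form a fraction at most $\prod_{i\in B}M_i^{-1}$ of all indices. By Jensen's inequality,
\[
n\,\EE I_n(\Cc)\ge-\EE\log\sum_Be^{-\xi_B}\ge\EE\min_B\xi_B-m\log2,
\]
where
\[
\xi_B=\sum_{i\in B}\log M_i+\log\frac{\gamma_t(\sqrt t\,G^n)}{\gamma_{t+a(B^c)}(Y-T_B)} .
\]
The vector $Y-T_B$ has density $\gamma_{t+a(B^c)}$. By the law of large numbers, $\xi_B/n\to F(B)$ in $L^1$. Hence $\liminf_n\EE I_n(\Cc)\ge F^*$. Together with the upper bound, this proves convergence in $L^1$.

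\section{Proof of Lemma~\ref{lem:heat}}
\label{app:heat}

Let $(B_u)$ be a standard Brownian motion in $\RR^n$, and let $\sigma_R$ be its exit time from the ball of radius $R$. Fix $x\in\RR^n$, and put $d=b-a$. Let $\varphi_\epsilon=\varphi*\eta_\epsilon$, where $\eta_\epsilon$ is a standard mollifier. By It\^o's formula,
\[
\EE\varphi_\epsilon(x+B_{d\wedge\sigma_R})-\varphi_\epsilon(x)=\frac12\,\EE\int_0^{d\wedge\sigma_R}\Delta\varphi_\epsilon(x+B_u)\,du .
\]
The distributional Laplacian of $\varphi$ is a nonnegative measure, and its absolutely continuous part has density $\Delta\varphi$. Thus $\Delta\varphi_\epsilon\ge(\Delta\varphi)*\eta_\epsilon\ge0$, and the middle term tends to $\Delta\varphi$ almost everywhere. Also $\varphi_\epsilon\to\varphi$ uniformly on compact sets. Since $B_u$ has a density for $u>0$, Fatou's lemma gives
\[
\frac12\,\EE\int_0^{d\wedge\sigma_R}\Delta\varphi(x+B_u)\,du
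\le\EE\varphi(x+B_{d\wedge\sigma_R})-\varphi(x)\le\EE\varphi(x+B_d)-\varphi(x).
\]
The last step is the conditional Jensen inequality. Now let $R\to\infty$, and average over $x$ with the law of $Y_a$. The variable $\varphi(Y_a)$ is integrable, since $\varphi$ has an affine lower bound and $\EE\varphi(Y_a)\le\EE\varphi(Y_b)$. As $Y_a+B_u$ has the law of $Y_{a+u}$, the lemma follows.

\end{document}
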